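\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\spinc}{\mathrm{Spin}^c}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Fintushel--Stern knot surgery\\ in genus one Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a regular fiber of a genus one Lefschetz fibration on a closed $4$--manifold $X$, and let $X_K$ be the result of knot surgery along $T$ with a nontrivial knot $K$. We show that $X_K$ carries a symplectic form for which the fishtail fibers are symplectic exactly when $K$ is fibered and $T$ is homologically essential. This applies to the simply connected elliptic surfaces $E(n)$. For torus bundles it recovers a theorem of Ni and settles the remaining case of null-homologous fibers. We deduce it from an obstruction for tori in arbitrary closed $4$--manifolds, whose proof combines branched covers with Seiberg--Witten theory, Heegaard Floer homology and a vanishing theorem of Friedl--Vidussi.
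\end{abstract}

\section{Introduction}

Apart from algebraic topology, the main tool for showing that a closed smooth $4$--manifold has no symplectic form is Taubes' work on Seiberg--Witten invariants \cite{T1,T2}. Knot surgery shows where this tool stops. Given a torus $T$ with trivial normal bundle in a closed $4$--manifold $X$ and a knot $K\subset S^3$, Fintushel and Stern \cite{FS} replace a neighborhood of $T$ by the product of a circle with the exterior of $K$. If $X$ and $T$ are symplectic and $K$ is fibered, the new manifold $X_K$ is again symplectic. Their formula for its Seiberg--Witten invariants involves only the Alexander polynomial of $K$, and many non-fibered knots have the polynomial of a fibered knot. The expected answer for elliptic fibrations is recorded in \cite{Ni} as a folklore conjecture.

\begin{conj}\label{conj}
Let $T$ be a regular fiber of a genus one Lefschetz fibration on a closed $4$--manifold $X$, with $[T]\ne0$ in $H_2(X;\R)$. Then $X_K$ is symplectic if and only if $K$ is fibered.
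\end{conj}

Friedl and Vidussi decided which $4$--manifolds with a free circle action are symplectic \cite{FV1,FV2}, which covers the case of a product $X=T^2\times F$ with the product gluing. Ni \cite{Ni} proved the conjecture for all torus bundles. These arguments pass to finite covers of $X_K$. They give nothing for the elliptic surfaces $E(n)$, since $E(n)_K$ is simply connected.

Our main theorem concerns all genus one Lefschetz fibrations. As usual, each fiber contains at most one critical point. A singular fiber is then either a sphere with one positive double point, called a \emph{fishtail}, or the union of a torus and a sphere of square $-1$. The surgery takes place away from these fibers, so they can be regarded as surfaces in $X_K$.

\begin{thm}\label{thm:main}
Let $T$ be a regular fiber of a genus one Lefschetz fibration on a closed $4$--manifold $X$, and let $K$ be a nontrivial knot. The following are equivalent.
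\begin{enumerate}
\item[(a)] $K$ is fibered and $[T]\ne0$ in $H_2(X;\R)$.
\item[(b)] $X_K$ has a symplectic form for which every fishtail fiber is symplectic.
\end{enumerate}
\end{thm}

The unknot is excluded only because it gives $X_K=X$. When there are no fishtails, (b) puts no condition on the form, and we obtain Ni's theorem without its homological hypothesis.

\begin{cor}\label{cor:bundle}
Let $X$ be a torus bundle over a closed surface, or a blow-up of one, let $T$ be a regular fiber, and let $K$ be a nontrivial knot. Then $X_K$ is symplectic if and only if $K$ is fibered and $[T]\neq0$ in $H_2(X;\R)$.
\end{cor}

We have not been able to remove the condition on the fishtails from (b), so Conjecture~\ref{conj} itself remains open when such fibers are present. Removing it would distinguish $E(2)_K$ from $E(2)$ for every nontrivial knot with Alexander polynomial $1$, although the two manifolds have the same Seiberg--Witten invariants. What Theorem~\ref{thm:main} shows is that in a counterexample no symplectic form could make all the fishtails symplectic, as the forms of Fintushel and Stern do.

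The fibration plays only a small part in the proof. To state the general result, let $N$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$, and let $E$ be the exterior of $T$ in $X$. Throughout, $X_K$ denotes \emph{any} manifold $E\cup(S^1\times N)$ in which $\lambda$ is glued to a meridian of $T$. The circle factor $s$ and the meridian $\mu$ then form a basis of $\pi_1(T)$. We identify the homology of $X_K$ with that of $X$, and $T$ with the torus $S^1\times\mu\subset X_K$. Let $C$ be a closed immersed surface in the interior of $E$, possibly empty or disconnected. For an integer $l>0$, consider the following condition.
\begin{itemize}
\item[$(P_l)$] There is a homomorphism $q$ from $\pi_1(X\setminus C)$ to a finite group such that $q(s^i\mu^j)=1$ only if $l$ divides $j$.
\end{itemize}
We call an immersed surface \emph{nodal symplectic} if the symplectic form pulls back to an area form on it, and its only singularities are transverse double points which are positive for the resulting orientation.

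\begin{thm}\label{thm:general}
For every nontrivial knot $K$ there is an integer $l=l(K)>0$ with the following property. Let $X$ be a closed $4$--manifold, $T\subset X$ a torus with trivial normal bundle, and $C$ a surface as above, such that $(P_l)$ holds. If $X_K$ has a symplectic form $\omega$ for which $C$ is nodal symplectic, then $K$ is fibered and $\int_T\omega\ne0$.
\end{thm}

Here are three further applications. The first and third put no condition on the symplectic form, and in the third $\pi_1(X)$ is finite cyclic.

\begin{cor}\label{cor:examples}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item[(1)] Let $T$ be a symplectic torus of square zero in a closed symplectic $4$--manifold $X$, with $H_1(T;\Q)\to H_1(X;\Q)$ injective. Then $X_K$ is symplectic if and only if $K$ is fibered.
\item[(2)] Let $X$ be the Kummer surface of a product $A_1\times A_2$ of elliptic curves, and let $T$ be the image of a generic $A_1\times\{\mathrm{pt}\}$. Then $X_K$ has a symplectic form for which the sixteen exceptional spheres are symplectic if and only if $K$ is fibered.
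\item[(3)] Let $X$ be an elliptic surface $E(n)_{p,p}$, where $n\geq1$ and $l(K)$ divides $p$. Let $T$ be one of its two multiple fibers, and choose the gluing so that $s$ is null-homotopic in $X$. Then $X_K$ is symplectic if and only if $K$ is fibered.
\end{enumerate}
\end{cor}

We follow the strategy of \cite{FV1,Ni}. As in \cite{Ni}, we assemble a cover from covers of the two pieces, glued along a complete bipartite graph, and then apply Taubes' gluing formula \cite{T3} and the vanishing theorem of \cite{FV2}. There are three new points. First, we allow the cover to branch along $C$. Deleting the fishtails makes $\pi_1(T)$ inject even when $X$ is simply connected, and the branched cover is symplectic after resolution. Second, a sheared covering map of $S^1\times N$ lets us match whatever cover of $T$ happens to come from $X\setminus C$. Third, when $\int_T\omega=0$ the gluing formula does not apply, and we use instead a variant of the indecomposability theorem of Ozsv\'ath and Szab\'o \cite{OS3}.

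All manifolds are smooth and oriented, closed $4$--manifolds are connected, and symplectic forms induce the given orientation. We write $N_0$ for the zero surgery on $K$. The class $\phi$ is the generator of $H^1(N)=H^1(N_0)$ with $\phi(\mu)=1$, and $\sigma$ is the generator of $H^1(S^1)$ dual to $s$.

In Section~\ref{sec:alex} we use twisted Alexander polynomials to choose a cover of $N$. Section~\ref{sec:SW} recalls the gluing formula and derives a vanishing result from it. Section~\ref{sec:sympl} contains the symplectic ingredients, including the splitting obstruction and the construction of branched covers. The covers of $X_K\setminus C$ are built in Section~\ref{sec:cover}, and the results above are proved in Section~\ref{sec:proof}.

\section{Twisted Alexander polynomials}\label{sec:alex}

Let $M$ be a compact connected $3$--manifold whose boundary is empty or a union of tori, and put $H(M)=H_1(M)/\mathrm{Tors}$. The Alexander polynomial $\Delta_M\in\Z[H(M)]$ is the order of $H_1(M;\Z[H(M)])$. A class $\psi\in H^1(M)$ induces a ring homomorphism $\psi_*\colon\Z[H(M)]\to\Z[t^{\pm1}]$, and so makes $\Z[t^{\pm1}]$ and $\Q(t)$ into local systems on $M$. If $\alpha\colon\pi_1(M)\to G$ is an epimorphism onto a finite group, the twisted Alexander polynomial $\Delta^\alpha_{M,\psi}$ is the order of $H_1(M;\Z[G][t^{\pm1}])$.

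\begin{defn}
A nonzero class $\psi\in H^1(M)$ is \emph{degenerate} if the corresponding group $H_1(M;\Q(t))$ is nonzero.
\end{defn}

This property is unchanged when $\psi$ is multiplied by a nonzero integer. By the transfer, it is preserved under pull-back to finite covers. By Shapiro's lemma, $\Delta^\alpha_{M,\psi}=0$ exactly when $\psi$ becomes degenerate on the cover corresponding to $\ker\alpha$. We will use \cite[Theorem~1.1]{FV2}.

\begin{thm}[Friedl--Vidussi]\label{thm:FV}
If a nonzero class $\psi\in H^1(M)$ is not induced by a fibration $M\to S^1$, then $\Delta^\alpha_{M,\psi}=0$ for some epimorphism $\alpha$ from $\pi_1(M)$ onto a finite group.
\end{thm}

\begin{lem}\label{lem:spec}
If $\partial M\neq\emptyset$, $b_1(M)>1$ and $\psi$ is degenerate, then $\psi_*(\Delta_M)=0$.
\end{lem}

\begin{proof}
The manifold $M$ is homotopy equivalent to a $2$--complex with one vertex, $n$ edges and $n-1$ faces. Let $A$ be the matrix of the second boundary map over $\Z[H(M)]$. By \cite[Theorem~5.1]{Mc}, its $(n-1)\times(n-1)$ minors generate the ideal $\Delta_M I$, where $I$ is the augmentation ideal. Since $\psi\ne0$, the first boundary map has rank one over $\Q(t)$. Degeneracy therefore means that $\psi_*(A)$ has rank less than $n-1$. Hence $\psi_*(\Delta_M)\psi_*(I)=0$, while $\psi_*(I)\neq0$.
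\end{proof}

For a normal subgroup $\Gamma$ of finite index in $\pi_1(N_0)$, let $p_\Gamma\colon N_\Gamma\to N$ be the restriction over $N$ of the corresponding cover of $N_0$. The manifold $N_\Gamma$ is connected, and $p_\Gamma^*\phi$ is nonzero on each of its boundary tori. Let $r_\Gamma$ be the number of these tori.

\begin{prop}\label{prop:Gamma}
Let $K$ be nontrivial. There is a normal subgroup $\Gamma_0$ of finite index in $\pi_1(N_0)$ such that the following hold for every normal subgroup $\Gamma$ of finite index in $\pi_1(N_0)$ with $\Gamma\subset\Gamma_0$.
\begin{enumerate}
\item[(1)] $r_\Gamma\ge2$.
\item[(2)] If $K$ is not fibered, then $p_\Gamma^*\phi$ is degenerate and $b_1(N_\Gamma)\ge r_\Gamma+2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Gabai \cite[Section~8]{Ga}, $N_0$ is irreducible, a capped-off minimal genus Seifert surface is incompressible in it, and $N_0$ fibers only if $K$ does. The fundamental group of this surface lies in $\ker\phi$, which is the commutator subgroup. So $\pi_1(N_0)$ is nonabelian. Being residually finite \cite{He}, it has a nonabelian finite quotient $\pi_1(N_0)/\Gamma_1$. The number $r_\Gamma$ is the index of $\langle\mu\rangle$ in $\pi_1(N_0)/\Gamma$, so (1) holds whenever $\Gamma\subset\Gamma_1$. If $K$ is fibered, take $\Gamma_0=\Gamma_1$.

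Suppose that $K$ is not fibered. Theorem~\ref{thm:FV} gives a normal subgroup $\Gamma_2$ of finite index such that $\phi$ becomes degenerate on the corresponding cover of $N_0$. That cover is obtained from $M=N_{\Gamma_2}$ by attaching cells of dimension at least two, so the pull-back of $\phi$ to $M$ is degenerate too. The same then holds on $N_\Gamma$ for all $\Gamma\subset\Gamma_2$.

Write the pull-back of $\phi$ to $M$ as $e\psi$, with $e>0$ and $\psi$ primitive. The module $H_1(M;\Q[t^{\pm1}])$ defined by $\psi$ has a nonzero free summand. Its quotient by $t^k-1$ injects into $H_1(M_k;\Q)$, where $M_k$ is the $k$--fold cyclic cover defined by $\psi$. Thus $b_1(M_k)\geq k$. On the other hand, the number $|\partial M_k|$ of boundary tori is bounded independently of $k$, because $\psi$ is nonzero on each boundary torus of $M$. Fix $k$ with $b_1(M_k)-|\partial M_k|\ge2$, and put
\[
\Gamma_0=\Gamma_1\cap\Gamma_2\cap\phi^{-1}(ek\Z).
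\]
If $\Gamma\subset\Gamma_0$, then $N_\Gamma$ covers $M_k$. For a $3$--manifold $Y$ bounded by tori, $b_1(Y)-|\partial Y|$ is the dimension of the kernel of $H^1(Y;\Q)\to H^1(\partial Y;\Q)$. This dimension does not decrease in finite covers, which proves (2).
\end{proof}

\section{Seiberg--Witten invariants and cutting along $3$--tori}\label{sec:SW}

Let $W$ be a compact connected $4$--manifold whose boundary is a possibly empty union of $3$--tori. Let $\varpi\in H^2(W;\R)$ be nonzero on each boundary component. If $W$ is closed, assume that $b_2^+(W)>1$. In this setting Taubes \cite{T3} defines an invariant
\[
SW_W\colon H^2(W,\partial W)\to\Z
\]
of the pair $(W,\varpi)$, up to an overall sign. We use it in the form described in \cite[Section~3]{Ni}. For closed $W$, the number $SW_W(z)$ is the sum of the usual invariants of the $\spinc$ structures with first Chern class $z$. In general, only finitely many $z$ with $z\cdot\varpi$ below a given bound have $SW_W(z)\ne0$. Hence
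\[
S(W,\varpi)=\sum_z SW_W(z)\,x^{z\cdot\varpi}
\]
belongs to the ring of formal series in $x$ with real exponents tending to $+\infty$. Summing the gluing formula of \cite{T3} over the classes with a fixed value of $z\cdot\varpi$ gives the following statement.

\begin{thm}[Taubes]\label{thm:glue}
Let $Z$ be a closed $4$--manifold with $b_2^+(Z)>1$, and let $\varpi\in H^2(Z;\R)$. Cut $Z$ along disjoint $3$--tori, on each of which $\varpi$ is nonzero, into connected pieces $W_1,\dots,W_n$. Then
\[
S(Z,\varpi)=\pm\prod_{i=1}^nS(W_i,\varpi|_{W_i}).
\]
\end{thm}

For a $3$--manifold $M$ as in Section~\ref{sec:alex}, Poincar\'e duality and pull-back identify $H(M)$ with a subgroup of $H^2(S^1\times M,S^1\times\partial M)/\mathrm{Tors}$. Let $[z]$ denote the class of $z$ modulo torsion. The next theorem is from \cite{MT}; see also \cite[Section~3]{Ni}.

\begin{thm}[Meng--Taubes]\label{thm:MT}
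If $b_1(M)>1$, then $\sum_zSW_{S^1\times M}(z)[z]$ is obtained from $\Delta_M$ by replacing each $h\in H(M)$ with $h^2$ and multiplying by an element of $\pm H(M)$.
\end{thm}

\begin{cor}\label{cor:vanish}
Let a closed $4$--manifold $Z$ contain $S^1\times M$, where $M$ is compact and connected, $\partial M$ consists of $r\geq1$ tori, and $b_1(M)\ge r+2$. Suppose that $\varpi\in H^2(Z;\R)$ restricts to $c\,\sigma\smile\psi$ on $S^1\times M$, where $c\ne0$ is real and $\psi$ is a degenerate class which is nonzero on each boundary torus. Then $b_2^+(Z)>1$ and $S(Z,\varpi)=0$.
\end{cor}

\begin{proof}
With real coefficients,
\[
H^2(S^1\times M,S^1\times\partial M)=H^2(M,\partial M)\oplus\bigl(\sigma\smile H^1(M,\partial M)\bigr).
\]
Both summands are isotropic. By duality, the rank of the pairing between them is the rank of $H^1(M,\partial M)\to H^1(M)$, which is $b_1(M)-r$. Thus $b_2^+(Z)\ge b_1(M)-r\ge2$.

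For $h\in H(M)$ we have $h\cdot\varpi=\pm c\,\psi(h)$, with a sign independent of $h$. By Theorem~\ref{thm:MT}, $S(S^1\times M,\varpi)$ is a monomial times the value of $\psi_*(\Delta_M)$ at $t=x^{\pm2c}$. It vanishes by Lemma~\ref{lem:spec}. Now cut $Z$ along $S^1\times\partial M$ and apply Theorem~\ref{thm:glue}.
\end{proof}

\section{Symplectic geometry}\label{sec:sympl}

We begin with the existence result. If $K$ is fibered and $K'\subset N_0$ is the core of the surgery, then $S^1\times N_0$ has a symplectic form for which $S^1\times K'$ is symplectic \cite{Th}. After multiplying this form by a suitable nonzero constant, one can take the symplectic sum \cite{Go} with $X$ for any identification of the two tori and their normal bundles. This gives the following theorem of \cite{FS}.

\begin{thm}[Fintushel--Stern]\label{thm:FS}
Let $T$ be a symplectic torus of square zero in a closed symplectic $4$--manifold $X$, and let $K$ be fibered. Then $X_K$ has a symplectic form which agrees with the given one outside a small neighborhood of $T$.
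\end{thm}

The obstructions come from the next theorem. It is due to Taubes \cite{T1,T2} for the Seiberg--Witten invariant, and to Ozsv\'ath and Szab\'o \cite[Theorem~1.1]{OS3} for their invariant $\Phi$.

\begin{thm}[Taubes, Ozsv\'ath--Szab\'o]\label{thm:nonzero}
Let $(Z,\Omega)$ be a closed symplectic $4$--manifold with $b_2^+(Z)>1$ and canonical $\spinc$ structure $\mathfrak k$. Both the Seiberg--Witten invariant and $\Phi$ take the value $\pm1$ on $\mathfrak k$. Both vanish on every $\mathfrak s\neq\mathfrak k$ with $c_1(\mathfrak s)\cdot[\Omega]=c_1(\mathfrak k)\cdot[\Omega]$.
\end{thm}

In particular, $S(Z,[\Omega])\ne0$. To handle $3$--tori on which $[\Omega]$ vanishes, we adapt the argument by which \cite{OS3} excludes splittings along certain plumbed $3$--manifolds.

\begin{prop}\label{prop:split}
Let $(Z,\Omega)$ be a closed symplectic $4$--manifold. Suppose that $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are compact submanifolds meeting along their common boundary, which is a union of $3$--tori, and $Z_2$ is connected. If $\Omega$ is exact on $\partial Z_2$, then $b_2^+(Z_1)=0$ or $b_2^+(Z_2)=0$.
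\end{prop}

\begin{proof}
Suppose that both numbers are positive, so that $b_2^+(Z)>1$. Join the $m$ components of $\partial Z_2$ in a chain by $m-1$ disjoint arcs in $Z_2$, and transfer neighborhoods of these arcs from $Z_2$ to $Z_1$. Now both pieces are connected, and their common boundary is $Y=\#^mT^3$. Surfaces can be pushed off arcs, so both pieces still have $b_2^+>0$. The group $H_2(Y)$ is generated by tori in the original boundary, so $\Omega$ is exact on $Y$.

We use Heegaard Floer homology with coefficients in $\mathbb F=\Z/2$. The map $HF^\infty(Y,\mathfrak t)\to HF^+(Y,\mathfrak t)$ is onto for every $\mathfrak t$. Indeed, if $c_1(\mathfrak t)\ne0$, then $c_1(\mathfrak t)$ is nonzero on an embedded torus, and $HF^+(Y,\mathfrak t)=0$ by the adjunction inequality \cite[Section~7]{OS2}. If $c_1(\mathfrak t)=0$, we use the fact that $HF^-$ of $T^3$ in its torsion $\spinc$ structure is a free $\mathbb F[U]$--module \cite[Section~8]{OS1}. By the connected sum formula \cite[Section~6]{OS2}, $HF^-(Y,\mathfrak t)$ is also free, so the reduced Floer homology vanishes.

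Let $W_2$ be $Z_2$ minus a ball, viewed as a cobordism from $Y$ to $S^3$. Since $b_2^+(W_2)>0$, it induces the zero map on $HF^\infty$ \cite[Section~8]{OS4}. By the previous paragraph, $F^+_{W_2,\mathfrak k}=0$.

Choose a connected embedded surface of positive square in $Z_1$, and let $Y'$ be the boundary of a tubular neighborhood of it. Let $W_0$ be this neighborhood minus a ball, and let $W_1$ be the part of $Z_1$ between $Y'$ and $Y$. The Mayer--Vietoris coboundary $\delta H^1(Y')$ is zero, and $b_2^+>0$ on both sides of $Y'$. So $Y'$ is an admissible cut in the sense of \cite[Section~8]{OS4}. By definition, the numerical invariant $\Phi_{Z,\mathfrak s}(1)$ is the coefficient of the bottom generator of $HF^+(S^3)$ in $F^+_{W_1\cup W_2,\mathfrak s}(\xi)$, where $\xi\in HF^+(Y')$ depends only on $\mathfrak s|_{W_0}$.

Let $\mathcal S=\mathfrak k+\delta H^1(Y)$ be the set of $\spinc$ structures which agree with $\mathfrak k$ on $Z_1$ and on $Z_2$. Since $\delta H^1(Y')=0$, restriction identifies $\mathcal S$ with the set of structures on $W_1\cup W_2$ which agree with $\mathfrak k$ on $W_1$ and on $W_2$. The composition law \cite[Section~3]{OS4} gives
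\[
\sum_{\mathfrak s\in\mathcal S}F^+_{W_1\cup W_2,\mathfrak s}(\xi)=F^+_{W_2,\mathfrak k}\bigl(F^+_{W_1,\mathfrak k}(\xi)\bigr)=0.
\]
Hence $\sum_{\mathfrak s\in\mathcal S}\Phi_{Z,\mathfrak s}(1)=0$ in $\mathbb F$. But $c_1(\mathfrak s)\cdot[\Omega]$ is constant on $\mathcal S$, because $\Omega$ is exact on $Y$. So this sum equals $1$ by Theorem~\ref{thm:nonzero}, a contradiction.
\end{proof}

We turn to branched covers. For generic branched coverings, the construction of a symplectic form by Thurston's method \cite{Th} is due to Auroux \cite{Au}. Our covers have quotient singularities over the double points, so we give the argument in full.

\begin{prop}\label{prop:branch}
Let $C$ be a nodal symplectic surface in a closed symplectic $4$--manifold $(Z,\omega)$, let $V$ be an open neighborhood of $C$, and let $U\to Z\setminus C$ be a finite connected cover. There are a closed symplectic $4$--manifold $(\widetilde Z,\Omega)$ and a smooth map $f\colon\widetilde Z\to Z$ such that
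\begin{itemize}
\item over $Z\setminus C$, the map $f$ is the given cover;
\item $f^{-1}(C)$ is a finite union of surfaces;
\item $\Omega=f^*\omega$ outside $f^{-1}(V)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Charts.} Around each double point choose complex coordinates $z_j=x_j+iy_j$, $j=1,2$, on a bidisk $B\subset V$, so that $C\cap B=\{z_1z_2=0\}$ and $\omega$ is positive on both axes. This chart is oriented, since the double point is positive. We can also make the $(1,1)$--part $\omega^{1,1}$ positive definite on $B$. To see this, rescale so that at the origin
\[
\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+\beta,
\]
where $\beta$ is a pairing between the two axes, given by a real $2\times2$ matrix. Change coordinates by $SL_2(\R)\times SL_2(\R)$. According as the determinant of this matrix is positive, negative or zero, $\beta$ can be made a multiple of $\operatorname{Re}(dz_1\wedge d\bar z_2)$, a multiple of $\operatorname{Re}(dz_1\wedge dz_2)$, or arbitrarily small. In the first case, $\omega$ at the origin is a $(1,1)$--form of positive square which is positive on the axes, so it is positive definite. In the other two cases the claim at the origin is clear. Now shrink $B$.

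Away from the double points, identify a tubular neighborhood of $C$ with a neighborhood of the zero section in a complex line bundle, compatibly with the coordinates on the bidisks. This gives oriented charts $(z,w)$ in $V$, avoiding the double points, in which $C=\{w=0\}$ and $\omega$ is positive on the $z$--plane. The transition functions have the form $(z,w)\mapsto(h(z),g(z)w)$.

\emph{The manifold $\widetilde Z$.} Over a chart $(z,w)$, each component of the cover has the form $(z,w)\mapsto(z,w^e)$ with $w\neq0$. We add the disk $w=0$. The transition functions lift smoothly, by taking roots of $g$.

Over a bidisk $B$, the cover is the restriction of a finite cover of $(\C^*)^2$. Each component of the latter extends to a finite map $\C^2/G\to\C^2$, where $G$ is a finite group of diagonal matrices. Over the points of the axes other than the origin, this map has the local form just described. Take a toric resolution of $\C^2/G$; see \cite[Chapter~2]{Fu}. Let $\widetilde B$ be the preimage of $B$ in the disjoint union of these resolutions, and let $D\subset\widetilde B$ be the preimage of the origin. The resolutions are quasi-projective, so $\widetilde B$ has a K\"ahler form $\kappa$. Each component of $\widetilde B\setminus D$ is a finite quotient of a punctured bidisk, so $\kappa=d\gamma$ on $\widetilde B\setminus D$ for some $1$--form $\gamma$.

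Together with $U$, these pieces form a closed manifold $\widetilde Z$ with a smooth map $f$ to $Z$. The map $f$ is holomorphic on each $\widetilde B$, and $(f^*\omega)^2\ge0$ everywhere.

\emph{The form $\Omega$.} Choose finitely many functions $\chi\ge0$, each compactly supported in one of our charts, whose sum is positive on $C$. For each bidisk use one such function, equal to $1$ near the origin, and associate with it the form $d((\chi\circ f)\gamma)$, extended over $D$ by $\kappa$. With a function supported in a chart $(z,w)$, associate the form $d((\chi\circ f)\,u\,dv)$, where $u+iv$ is the normal coordinate on each component of the preimage of the chart. Let $\tau$ be the sum of all these forms. It is closed, it is supported in $f^{-1}(V)$, and it equals $\kappa$ near each $D$. For $\varepsilon>0$ put $\Omega=f^*\omega+\varepsilon\tau$, so that
\begin{equation}\label{eq:square}
\Omega^2=(f^*\omega)^2+2\varepsilon\, f^*\omega\wedge\tau+\varepsilon^2\tau^2.
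\end{equation}

Near $D$ we have $f^*\omega\wedge\tau=f^*(\omega^{1,1})\wedge\kappa\ge0$ and $\tau^2>0$. So $\Omega^2>0$ for all $\varepsilon>0$ on a fixed open neighborhood $O$ of the sets $D$.

At a point outside $O$ where $(f^*\omega)^2=0$, the map $f$ has the form $(z,w)\mapsto(z,w^e)$ with $e>1$ and $w=0$. There $f^*\omega$ is a positive area form in the variable $z$ alone, and $\ker df$ is the $w$--plane. Every $d(\chi\circ f)$ vanishes on $\ker df$. Hence the restriction of $\tau$ to $\ker df$ is a sum of positive area forms weighted by the numbers $\chi\circ f$, and $f^*\omega\wedge\tau>0$ at this point. Since $\widetilde Z\setminus O$ is compact, (\ref{eq:square}) is positive on it for all small $\varepsilon>0$.
\end{proof}

\section{Constructing covering spaces of $X_K\setminus C$}\label{sec:cover}

Let $X$, $T$, $E$ and $C$ be as in Theorem~\ref{thm:general}. The last step of the following construction, the bipartite gluing, is taken from \cite[Section~5]{Ni}.

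\begin{prop}\label{prop:cover}
Let $\Gamma_0$ be a normal subgroup of finite index in $\pi_1(N_0)$, and let $l$ be the order of $\mu$ in the quotient. Suppose that $(P_l)$ holds. Then there are a normal subgroup $\Gamma$ of finite index in $\pi_1(N_0)$ with $\Gamma\subset\Gamma_0$, an integer $a>0$, and a finite connected cover $U\to X_K\setminus C$ with the following properties.
\begin{enumerate}
\item[(1)] The preimage of $E\setminus C$ has exactly $r_\Gamma$ components.
\item[(2)] Each component of the preimage of $S^1\times N$ can be identified with $S^1\times N_\Gamma$ so that the real class $\sigma\smile\phi$ pulls back to $a\,\sigma\smile p_\Gamma^*\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q$ be as in $(P_l)$. Its kernel on $\pi_1(T)$ has finite index, so it has a basis $s^a$, $s^b\mu^d$ with $a,d>0$. By $(P_l)$, the integer $l$ divides $d$. Put
\[
\Lambda=\langle s^a,\ s^b\mu^d,\ \lambda\rangle\subset\pi_1(\partial E)=\langle s,\mu,\lambda\rangle\cong\Z^3.
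\]
Let $\widetilde E\to E\setminus C$ be the regular cover corresponding to the kernel of the composition of $\pi_1(E\setminus C)\to\pi_1(X\setminus C)$ with $q$. Since $\lambda$ is a meridian of $T$, every boundary component of $\widetilde E$ is the cover of $\partial E$ corresponding to $\Lambda$. Let $m$ be the number of these components.

Put $\Gamma=\Gamma_0\cap\phi^{-1}(d\Z)$. In $\pi_1(N_0)/\Gamma$, the longitude is trivial and $\mu$ has order exactly $d$. So each boundary torus of $N_\Gamma$ is the cover of $\partial N$ corresponding to $\langle\mu^d,\lambda\rangle$. The class $p_\Gamma^*\phi/d$ is integral. Represent it by a smooth map $u\colon N_\Gamma\to S^1=\R/\Z$, and define the covering map
\[
P\colon S^1\times N_\Gamma\to S^1\times N,\qquad P(\theta,y)=\bigl(a\theta+b\,u(y),\,p_\Gamma(y)\bigr).
\]
On each boundary component, $P$ takes the circle factor to $s^a$, the lift of $\mu^d$ to $s^b\mu^d$, and the lift of $\lambda$ to $\lambda$. Thus every boundary component of this cover also corresponds to $\Lambda$. In real cohomology,
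\[
P^*(\sigma\smile\phi)=\Bigl(a\sigma+\frac bd\,p_\Gamma^*\phi\Bigr)\smile p_\Gamma^*\phi=a\,\sigma\smile p_\Gamma^*\phi.
\]

Take $r_\Gamma$ copies of $\widetilde E$ and $m$ copies of $S^1\times N_\Gamma$. Glue the $j$th boundary component of the $i$th copy of $\widetilde E$ to the $i$th boundary component of the $j$th copy of $S^1\times N_\Gamma$, by an isomorphism of covers of $\partial E$. The result is a connected finite cover of $X_K\setminus C$ satisfying (1) and (2).
\end{proof}

Next we check the hypothesis for Lefschetz fibrations. For torus bundles over closed surfaces, compare the explicit covers in \cite[Section~5]{Ni}.

\begin{lem}\label{lem:Pl}
Let $X\to F$ be a genus one Lefschetz fibration on a closed $4$--manifold, let $T$ be a regular fiber, and let $C$ be the union of the fishtail fibers. Then either $b_2^+(X)=0$, or $(P_l)$ holds for every $l$ and every choice of gluing.
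\end{lem}

\begin{proof}
Let $F^\circ$ be $F$ minus the images of the fishtails. Blowing down the spheres in the other singular fibers turns $X\setminus C$ into a torus bundle $X'\to F^\circ$, without changing the fundamental group. It suffices to find a finite quotient of $\pi_1(X')$ whose kernel on $\pi_1(T)$ is $l\pi_1(T)$.

Suppose first that $F^\circ\ne S^2$. Then $F^\circ$ is aspherical, and there is an exact sequence
\[
1\to\pi_1(T)\to\pi_1(X')\to\pi_1(F^\circ)\to1.
\]
Hence $G=\pi_1(X')/l\pi_1(T)$ is an extension of $\pi_1(F^\circ)$ by the finite group $A=\pi_1(T)/l\pi_1(T)$. Over some finite cover $F'$ of $F^\circ$ this extension is central, so it is classified by an element of $H^2(F';A)$. This group is zero if $F'$ is not closed. If $F'$ is closed, it has positive genus, and the class becomes zero on a connected cover of degree $l$. In either case the extension splits over a finite cover of $F^\circ$. So $G$ has a subgroup of finite index which meets $A$ trivially. The quotient of $G$ by the normal core of this subgroup is finite, and $A$ injects into it.

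If $F^\circ=S^2$, then $\pi_1(X')$ is the quotient of $\pi_1(T)$ by the image of $\pi_2(S^2)$. If this image is trivial, we use the quotient $\pi_1(T)/l\pi_1(T)$. Otherwise $b_1(X')=1$. As $X'$ has Euler characteristic zero, $b_2(X')=0$, and so $b_2^+(X)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\Gamma_0$ from Proposition~\ref{prop:Gamma}, and let $l(K)$ be the order of $\mu$ in $\pi_1(N_0)/\Gamma_0$. This integer depends only on $K$. Assume that $(P_l)$ holds for $l=l(K)$, and let $\omega$ be a symplectic form on $X_K$ for which $C$ is nodal symplectic.

Let $\Gamma$, $a$ and $U$ be given by Proposition~\ref{prop:cover}. Apply Proposition~\ref{prop:branch} to $U$, taking $V$ to be the interior of $E$. We obtain a closed symplectic manifold $(\widetilde Z,\Omega)$ and a map $f\colon\widetilde Z\to X_K$, with $\Omega=f^*\omega$ over $S^1\times N$.

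The space $H^2(S^1\times N;\R)$ is spanned by $\sigma\smile\phi$. So $[\omega]$ restricts to $k\,\sigma\smile\phi$, where $k=\pm\int_T\omega$. On each component $S^1\times N_\Gamma$ of $f^{-1}(S^1\times N)$ we therefore have
\begin{equation}\label{eq:class}
[\Omega]=ka\,\sigma\smile p_\Gamma^*\phi.
\end{equation}

We first show that $k\ne0$. If $k=0$, then $\omega$ is cohomologous to a closed form $\omega'$ supported in the interior of $E$, and
\[
\int_E\omega'\wedge\omega'=\int_{X_K}\omega\wedge\omega>0.
\]
Since $f^{-1}(C)$ has codimension two, Proposition~\ref{prop:cover}(1) shows that $f^{-1}(E)$ has $r_\Gamma$ components. By Proposition~\ref{prop:Gamma}(1), $r_\Gamma\ge2$. Each component maps to $E$ with positive degree. On each, $f^*\omega'$ is thus a closed form supported in the interior whose square has positive integral, so each has $b_2^+>0$. Let $Z_2$ be one component and let $Z_1$ be the closure of its complement, which contains the others. Their common boundary is a union of $3$--tori, on which $\Omega$ is exact by (\ref{eq:class}). This contradicts Proposition~\ref{prop:split}. Hence $\int_T\omega\neq0$.

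Now suppose that $K$ is not fibered. By Proposition~\ref{prop:Gamma}(2), the class $p_\Gamma^*\phi$ is degenerate and $b_1(N_\Gamma)\geq r_\Gamma+2$. This class is nonzero on each boundary torus, and $ka\ne0$. By (\ref{eq:class}), Corollary~\ref{cor:vanish} applies to one copy of $S^1\times N_\Gamma$ in $\widetilde Z$. It gives $b_2^+(\widetilde Z)>1$ and $S(\widetilde Z,[\Omega])=0$, contrary to Theorem~\ref{thm:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bundle}]
Assume (a). Since $[T]\ne0$, the manifold $X$ has a symplectic form for which all fibers are symplectic \cite[Theorem~10.2.18]{GS}. Theorem~\ref{thm:FS} then gives (b).

Assume (b), and let $C$ be the union of the fishtails. These are disjoint spheres with one positive double point each, so $C$ is nodal symplectic. Also $b_2^+(X)=b_2^+(X_K)>0$. By Lemma~\ref{lem:Pl}, $(P_l)$ holds for all $l$. Theorem~\ref{thm:general} shows that $K$ is fibered and that $\int_T\omega\ne0$, which gives (a).

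Corollary~\ref{cor:bundle} is the case in which there are no fishtails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (2) and (3), $X$ is K\"ahler, and $T$ and the exceptional spheres are complex curves. So all three ``if'' statements follow from Theorem~\ref{thm:FS}. For the converses we verify $(P_l)$ with $l=l(K)$ and apply Theorem~\ref{thm:general}.

(1) Take $C=\emptyset$. The group $\pi_1(T)$ embeds in $H=H_1(X)/\mathrm{Tors}$, with finite index $e$ in a direct summand. The kernel of $\pi_1(T)\to H/elH$ is then contained in $l\pi_1(T)$.

(2) Let $C$ be the union of the sixteen spheres. Then $X\setminus C$ is the quotient by $\pm1$ of $A_1\times A_2$ minus sixteen points. Its fundamental group is $\Z^4\rtimes\Z/2$, and $\pi_1(T)$ is a direct summand of $\Z^4$. Use the quotient $(\Z/l)^4\rtimes\Z/2$.

(3) Take $C=\emptyset$. The group $\pi_1(X)$ is the orbifold fundamental group $\Z/p$ of the base \cite[Chapter~8]{GS}, and the fundamental group of a multiple fiber maps onto it. Since $s$ is trivial, $\mu$ is a generator. Thus $s^i\mu^j$ is trivial only if $p$, and hence $l$, divides $j$.
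\end{proof}

\begin{remark}
Theorem~\ref{thm:general} is false without some hypothesis on the fundamental group, and the roles of $s$ and $\mu$ in $(P_l)$ cannot be exchanged. Let $M$ be a closed fibered $3$--manifold, so that $X=S^1\times M$ is symplectic. Let $T$ be the product of $S^1$ with an unknot in a ball in $M$. Glue $s$ to the circle factor and $\mu$ to the Seifert longitude of this unknot. Then $X_K=S^1\times(M\#S^3)=X$ for every $K$, although $s$ has infinite order in $H_1(X)$.
\end{remark}

\end{document}
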